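\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\newcommand{\delbar}{\overline{\partial}}

\title{An a priori bound for multi-monopoles near K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thakar proved that the multi-spinor Seiberg-Witten moduli space of a K\"ahler surface stays compact under small changes of all parameters, provided that the auxiliary connection is weakly unobstructed and anti-self-dual. His proof rests on Taubes' theory of limiting configurations. We give a short proof which uses only the Weitzenb\"ock formula, Rellich's theorem and standard elliptic estimates. It also shows that a single neighborhood of the metric and auxiliary connection works for all perturbations and all spin$^c$ structures.
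\end{abstract}

\maketitle

\section{Introduction}

When the Seiberg-Witten equations are written for several spinors, the usual bound on the spinor is lost and the moduli space can be non-compact \cite{BW,Taubes16}. For a count of solutions to be stable under deformation, one wants compactness on an open set of parameters. Thakar \cite{Thakar} recently found such open sets, around K\"ahler metrics, and used them to compute counts on K\"ahler surfaces.

In this paper, we give a direct proof of his compactness theorem, in which neither the connection nor the rescaled spinor is asked to converge. On a K\"ahler surface the spinor has two components $\alpha$ and $\beta$. Their product $\alpha\otimes\beta^*$ is a section of a fixed bundle, on which the unknown connection does not act. For a large solution with nearly K\"ahler parameters, the Weitzenb\"ock formula shows that the normalized product is bounded in $L^1_1$ and nearly holomorphic. Rellich's theorem then produces a holomorphic section on the whole surface, of a kind which the hypothesis forbids.

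\subsection{The multi-spinor Seiberg-Witten equations}

Let $X$ be a closed, connected, oriented 4-manifold with an $SU(N)$-bundle $E\to X$. The equations depend on:
\begin{itemize}
\item a Riemannian metric $g$;
\item an $SU(N)$-connection $B$ on $E$;
\item a spin$^c$ structure, with spinor bundles $W^\pm$ and Clifford multiplication $\rho$;
\item a real 2-form $\eta$.
\end{itemize}
The unknowns are a unitary connection $A$ on $\det W^+$ and a section $\Phi$ of $W^+\otimes E$. They are required to satisfy
\begin{equation}\label{msw}
\begin{cases}
D_{A\otimes B}\Phi=0,\\
\rho(F_A+i\eta)=\mu(\Phi),
\end{cases}
\end{equation}
where $\mu(\Phi)\in\End W^+$ is the trace-free part of $\tr_E(\Phi\otimes\Phi^*)$. Here 2-forms act on $W^+$, so only their self-dual parts enter. A gauge transformation $u:X\to S^1$ sends $(A,\Phi)$ to $(A-2u^{-1}du,u\Phi)$. We write $\mathcal M(X,g,B,\eta)$ for the space of smooth solutions modulo gauge, with the $C^\infty$ topology.

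\subsection{Outline and main theorem}

From now on $g$ is a K\"ahler metric, with K\"ahler form $\omega$, and $F_B^{2,0}=0$. Thus $F_B$ has type $(1,1)$, and $B$ defines a holomorphic bundle $E_B$.

\begin{definition}[{\cite[Section 4.1]{Thakar}}]
The connection $B$ is \emph{weakly unobstructed} if zero is the only holomorphic section of $\End_0E_B\otimes K_X$ whose rank is at most one at every point.
\end{definition}

By Serre duality, this holds whenever $H^2(X;\End_0E_B)=0$. The definition in \cite{Thakar} is made for anti-self-dual $B$, a restriction we will not need.

\begin{theorem}\label{main}
Let $(X,g)$ be a compact K\"ahler surface and let $B$ be weakly unobstructed. There are constants $\delta_0,C_0>0$, depending only on $(X,g,E,B)$, with the following property. If a smooth metric $g'$ and a smooth $SU(N)$-connection $B'$ satisfy
$$\|g'-g\|_{C^2}+\|B'-B\|_{C^1}<\delta_0,$$
then for every spin$^c$ structure and every $\eta\in\Omega^2(X)$:
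\begin{enumerate}
\item every solution with parameters $(g',B',\eta)$ has $\|\Phi\|_{L^2}\leq C_0(1+\|\eta\|_{L^2})$;
\item the moduli space $\mathcal M(X,g',B',\eta)$ is compact.
\end{enumerate}
\end{theorem}

These triples $(g',B',\eta)$ form an open neighborhood of $(g,B,2r\omega)$ for every $r$. So Theorem \ref{main} contains both versions of the main theorem of \cite{Thakar}, namely Theorems 1.3 and 4.4 there.

In Section 2, we record the pointwise properties of $\alpha\otimes\beta^*$ and write down the Weitzenb\"ock formula for nearby parameters. In Section 3, we apply that formula twice, once to the pair $(\Phi,\Phi)$ and once to the pair $(\alpha,\beta)$, and deduce the theorem.

\subsection{Historical background}

Bryan and Wentworth \cite{BW} described the moduli spaces on K\"ahler surfaces when $E$ and $B$ are trivial. Divergent sequences of solutions were analyzed by Haydys and Walpuski \cite{HW} in dimension three and by Taubes \cite{Taubes16} in dimension four. Doan \cite{Doan} proved a three-dimensional analog of Thakar's theorem, on the product of a surface and a circle. Nguyen and Thakar \cite{NT} have since used compactness at K\"ahler parameters to bound Chern classes of holomorphic bundles.

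The compactness statement, its hypothesis, and the recognition that $\alpha\otimes\beta^*$ is the obstruction are all due to Thakar. His proof, the only earlier one we know for nearby parameters, has three steps. A version of Taubes' theorem with varying parameters gives a limit $(A,\alpha,\beta)$ away from a closed set $Z$. A cut-off argument shows that this limit is holomorphic off $Z$. Finally, pluripotential theory extends $\alpha\otimes\beta^*$ across $Z$. Most of the difficulty lies in Taubes' theorem, whose proof is a long analysis of a frequency function. Our argument uses none of these steps.

Its ingredients do have precedents. Estimate \eqref{first} and Lemma \ref{bounded} are standard; compare \cite[Section 2]{Taubes16}. Estimate \eqref{second} is a perturbed form of Witten's argument that monopoles on a K\"ahler surface are holomorphic \cite{Witten}, whose multi-spinor versions appear in \cite{BW} and \cite[Lemma 3.1]{Thakar}. Taubes \cite{Taubes94} estimated the two components of a spinor separately on symplectic manifolds, where the splitting is not parallel. For the Vafa-Witten equations with a fixed K\"ahler metric, Tanaka \cite{Tanaka} and Chen \cite{Chen} take limits of invariant polynomials in the rescaled field, and Chen simplifies a different theorem of Taubes in this way. Their polynomials are exactly holomorphic. What we add is that approximate holomorphicity in $L^1$ survives a change of metric, and that it is enough for compactness.

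\subsection{Notation and conventions}

Hermitian products are linear in the first variable, and endomorphisms carry the Hilbert-Schmidt norm. We take $\rho(\xi)^2=-|\xi|^2$ for real covectors, and $\rho(e^1\wedge e^2)=\rho(e^1)\rho(e^2)$ for orthonormal $e^1,e^2$. Another positive normalization of $\mu$ would only rescale $\Phi$. The Sobolev space with $k$ derivatives in $L^p$ is $L^p_k$, and $\|\cdot\|$ is the $L^2$ norm defined by $g$.

Until Section 3.3, the letter $C$ denotes a constant depending only on $(X,g,E,B)$. In particular, it does not depend on $A$, $\eta$ or the spin$^c$ structure.

\subsection{AI use statement}

This paper was written by an AI system.

\section{The equations near a K\"ahler metric}

This section contains the two preliminaries for the proof. The first concerns only the K\"ahler data $(g,B)$, and the second compares these data with $(g',B')$.

\subsection{The product of the two components}

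Every spin$^c$ structure on $(X,g)$ has the form
$$W^+=L\oplus(\Lambda^{0,2}\otimes L),\qquad W^-=\Lambda^{0,1}\otimes L$$
for a Hermitian line bundle $L$ (see \cite{Morgan}). The spin$^c$ connection determined by $A$ is the tensor product of the Levi-Civita connection with a unitary connection on $L$. Let $\nabla$ be the result of coupling it to $B$, and let $D$ be the associated Dirac operator.

Write $\Phi=\alpha+\beta$ according to the splitting of $W^+$. This splitting is orthogonal and is preserved by $\nabla$. Define
$$\sigma(\Phi):=\alpha\otimes\beta^*\in\Gamma\bigl(\Hom(\Lambda^{0,2}\otimes L\otimes E,\,L\otimes E)\bigr)=\Gamma(\End E\otimes K_X),$$
where the metric identifies $(\Lambda^{0,2})^*$ with $K_X$. The line bundle $L$ has cancelled, and its connection cancels with it. Hence the connection induced by $\nabla$ on $\End E\otimes K_X$ \emph{does not depend on $A$ or $L$}. Its $(0,1)$-part is the operator $\delbar$ of the holomorphic bundle $\End E_B\otimes K_X$.

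The next lemma holds for any pair $(A,\Phi)$, whether or not it is a solution.

\begin{lemma}\label{pointwise}
Write $\sigma=\sigma(\Phi)$ and $\mu=\mu(\Phi)$, and let $h$ be a trace-free Hermitian endomorphism of $W^+$. At every point, $\sigma$ has rank at most one, and
\begin{gather}
|\tr\sigma|\leq|\mu|,\qquad |\Phi|^2-2|\mu|\leq 2|\sigma|\leq|\Phi|^2,\label{size}\\
\langle(\mu-h)\Phi,\Phi\rangle\geq\tfrac12|\mu|^2-\tfrac12|h|^2,\qquad
\re\langle(\mu-h)\alpha,\beta\rangle\geq-\tfrac14|h|^2,\label{signs}\\
|\nabla\sigma|\leq|\Phi|\,|\nabla\Phi|,\qquad |\delbar\sigma|\leq|\Phi|\bigl(|D\alpha|+|D\beta|\bigr).\label{derivatives}
\end{gather}
\end{lemma}

\begin{proof}
Choose unit vectors $u_0,u_1$ in the two summands of $W^+$, and write $\alpha=u_0\otimes a$ and $\beta=u_1\otimes b$ with $a,b\in E$. Up to a unit vector in $K_X$, we have $\sigma=a\otimes b^*$. So $\sigma$ has rank at most one, $|\sigma|=|a||b|$, and $|\tr\sigma|=|\langle a,b\rangle|$. In the basis $u_0,u_1$,
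$$\mu=\begin{pmatrix}\frac12(|a|^2-|b|^2)&\langle a,b\rangle\\ \langle b,a\rangle&\frac12(|b|^2-|a|^2)\end{pmatrix}.$$
This gives \eqref{size}, because
$$0\leq|\Phi|^2-2|\sigma|=(|a|-|b|)^2\leq\bigl||a|^2-|b|^2\bigr|\leq2|\mu|.$$

Since $\mu-h$ is trace-free, $\langle(\mu-h)\Phi,\Phi\rangle=\tr((\mu-h)\mu)\geq|\mu|^2-|h||\mu|$. Also,
$$\re\langle(\mu-h)\alpha,\beta\rangle=\re\bigl(\langle(\mu-h)u_0,u_1\rangle\langle a,b\rangle\bigr)\geq|\langle a,b\rangle|^2-|h|\,|\langle a,b\rangle|.$$
Completing the squares gives \eqref{signs}.

The Leibniz rule and its $(0,1)$-part read
$$\nabla\sigma=\nabla\alpha\otimes\beta^*+\alpha\otimes(\nabla\beta)^*,\qquad
\delbar\sigma=\nabla^{0,1}\alpha\otimes\beta^*+\alpha\otimes(\nabla^{1,0}\beta)^*.$$
The first half of \eqref{derivatives} follows by Cauchy-Schwarz. For the second half, let $Z_1,Z_2$ be a unitary frame of $T^{1,0}X$ with dual frame $\theta^1,\theta^2$. Clifford multiplication is given by $\rho(\bar\theta^j)=\sqrt2\,\bar\theta^j\wedge$ and $\rho(\theta^j)=-\sqrt2\,\iota_{\bar Z_j}$, so
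$$D\alpha=\sqrt2\sum_j\bar\theta^j\wedge\nabla_{\bar Z_j}\alpha,\qquad
D\beta=-\sqrt2\sum_j\iota_{\bar Z_j}\nabla_{Z_j}\beta.$$
In each sum the two terms are orthogonal. Hence $|D\alpha|=\sqrt2\,|\nabla^{0,1}\alpha|$ and $|D\beta|=\sqrt2\,|\nabla^{1,0}\beta|$, which completes the proof.
\end{proof}

\subsection{Varying the parameters}

Let $(g',B')$ be another metric and connection, with
$$\delta:=\|g'-g\|_{C^2}+\|B'-B\|_{C^1}\leq\tfrac12.$$
The norms and volume forms of $g$ and $g'$ are then uniformly equivalent.

We use the same bundles $W^\pm$ for both metrics, in the usual way \cite{BG}. Let $P$ be the positive $g$-symmetric automorphism of $T^*X$ with $|P\xi|_g=|\xi|_{g'}$, and put $\rho'=\rho\circ P$. Thus $\alpha$, $\beta$, $\sigma$ and $\mu$ keep their meanings. Let $\nabla'$ and $D'$ be the connection and Dirac operator defined by $(g',B')$ and the \emph{same} connection $A$.

The difference $\nabla'-\nabla$ is the sum of $B'-B$ and the image, under the spin representation, of the $\mathfrak{so}(T^*X,g)$-valued 1-form $P\nabla^{g'}P^{-1}-\nabla^g$. It does not involve $A$. Therefore, for every twisted spinor $\Psi$,
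\begin{equation}\label{compare}
|\nabla'\Psi-\nabla\Psi|\leq C\delta|\Psi|,\qquad
|D'\Psi-D\Psi|\leq C\delta\bigl(|\nabla\Psi|+|\Psi|\bigr).
\end{equation}

The Weitzenb\"ock formula for $(g',B')$ is
$$D'^*D'=\nabla'^*\nabla'+R'+\tfrac12\rho'(F_A),\qquad R':=\tfrac14s_{g'}+\rho'(F_{B'}),$$
where $s_{g'}$ is the scalar curvature (see \cite[Section II.8 and Appendix D]{LM}). Let $R$ be the corresponding term for $(g,B)$, so that $|R'-R|\leq C\delta$. Since $F_B$ has type $(1,1)$, its self-dual part is a multiple of $\omega$. As $\rho(\omega)$ is a scalar on each summand of $W^+$, the endomorphism $R$ preserves the splitting. Consequently,
\begin{equation}\label{curvature}
|R'|\leq C,\qquad|\langle R'\alpha,\beta\rangle|=|\langle(R'-R)\alpha,\beta\rangle|\leq C\delta|\Phi|^2.
\end{equation}

Now suppose that $(A,\Phi)$ solves \eqref{msw} with parameters $(g',B',\eta)$. Put $h=\rho'(i\eta)$, which is trace-free and Hermitian with $|h|\leq C|\eta|$. Then $\rho'(F_A)=\mu-h$, where $\mu=\mu(\Phi)$, and the formula becomes
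\begin{equation}\label{weitzenbock}
D'^*D'=\nabla'^*\nabla'+R'+\tfrac12(\mu-h).
\end{equation}

\section{Compactness theorems}

We first extract two estimates from \eqref{weitzenbock}. We then use them to bound the spinor, and finally pass from the bound to compactness.

\subsection{Two integral estimates}

\begin{lemma}\label{estimates}
If $\delta\leq\frac12$, then every solution with parameters $(g',B',\eta)$ satisfies
\begin{align}
\|\nabla\Phi\|+\|\mu(\Phi)\|&\leq C\bigl(\|\Phi\|+\|\eta\|\bigr),\label{first}\\
\|D\alpha\|+\|D\beta\|&\leq C\bigl(\delta^{1/2}\|\Phi\|+\|\eta\|\bigr).\label{second}
\end{align}
\end{lemma}

\begin{proof}
The integrals and inner products in this proof are taken with respect to $g'$. Apply \eqref{weitzenbock} to $\Phi$ and pair with $\Phi$:
$$0=\int_X|\nabla'\Phi|^2+\langle R'\Phi,\Phi\rangle+\tfrac12\langle(\mu-h)\Phi,\Phi\rangle.$$
By \eqref{signs} and \eqref{curvature}, we get $\int|\nabla'\Phi|^2+\frac14|\mu|^2\leq C(\|\Phi\|^2+\|\eta\|^2)$. Together with \eqref{compare}, this is \eqref{first}.

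Next, apply \eqref{weitzenbock} to $\alpha$ and pair with $\beta$. The Dirac equation says that $D'\beta=-D'\alpha$, so
$$-\int_X|D'\alpha|^2=\re\int_X\langle\nabla'\alpha,\nabla'\beta\rangle+\langle R'\alpha,\beta\rangle+\tfrac12\langle(\mu-h)\alpha,\beta\rangle.$$
The 1-forms $\nabla\alpha$ and $\nabla\beta$ take values in orthogonal subbundles, so they are orthogonal for any metric on $T^*X$. By \eqref{compare}, the first term on the right is therefore at most $C\delta(|\nabla\Phi|^2+|\Phi|^2)$ in absolute value. The second is at most $C\delta|\Phi|^2$ in absolute value, by \eqref{curvature}. The real part of the third is at least $-C|\eta|^2$, by \eqref{signs}. Using \eqref{first}, we obtain
$$\|D'\alpha\|^2=\|D'\beta\|^2\leq C\delta\bigl(\|\nabla\Phi\|^2+\|\Phi\|^2\bigr)+C\|\eta\|^2\leq C\bigl(\delta\|\Phi\|^2+\|\eta\|^2\bigr).$$
By \eqref{compare} and \eqref{first}, replacing $D'$ with $D$ changes $\|D'\alpha\|$ and $\|D'\beta\|$ by at most $C\delta(\|\Phi\|+\|\eta\|)$. This proves \eqref{second}.
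\end{proof}

\subsection{The a priori bound}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that no constants $\delta_0,C_0$ work. Then for each $n\geq2$ there are parameters $(g_n,B_n,\eta_n)$ with $\delta_n<1/n$, a spin$^c$ structure, and a solution $(A_n,\Phi_n)$ with
$$t_n:=\|\Phi_n\|>n(1+\|\eta_n\|).$$
Since $\|\eta_n\|<t_n/n$, Lemma \ref{estimates} gives
$$\|\nabla\Phi_n\|+\|\mu(\Phi_n)\|\leq Ct_n,\qquad\|D\alpha_n\|+\|D\beta_n\|\leq Cn^{-1/2}t_n.$$
In particular, $t_n^{-2}\|\mu(\Phi_n)\|_{L^1}\leq C/t_n\to0$.

The sections $\sigma_n:=t_n^{-2}\sigma(\Phi_n)$ all belong to the one bundle $\End E\otimes K_X$, with its fixed connection. Integrating \eqref{size} and \eqref{derivatives} and using Cauchy-Schwarz, we find
$$\|\sigma_n\|_{L^1}\to\tfrac12,\qquad\|\tr\sigma_n\|_{L^1}\to0,\qquad\|\nabla\sigma_n\|_{L^1}\leq C,\qquad\|\delbar\sigma_n\|_{L^1}\to0.$$
By the Rellich-Kondrachov theorem, the inclusion $L^1_1\hookrightarrow L^1$ is compact. So a subsequence of $\sigma_n$ converges to a section $\sigma_\infty$ in $L^1$ and almost everywhere. This limit is trace-free, has $L^1$ norm $\frac12$, and satisfies $\delbar\sigma_\infty=0$ as a distribution. By Weyl's lemma, applied to its entries in local holomorphic frames, it is a holomorphic section on all of $X$.

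The $2\times2$ minors of each $\sigma_n$ vanish. Hence those of $\sigma_\infty$ vanish almost everywhere, and so everywhere by continuity. Thus $\sigma_\infty$ is a non-zero holomorphic section of $\End_0E_B\otimes K_X$ with rank at most one at every point. This contradicts the assumption that $B$ is weakly unobstructed.
\end{proof}

\subsection{Proof of the compactness theorem}

What remains is the usual elliptic bootstrap, which we include for completeness. Fix a spin$^c$ structure and parameters $(g',B',\eta)$ with $\delta\leq\frac12$. Constants may now depend on these choices, and $d^*$ and $d^+$ refer to $g'$.

\begin{lemma}\label{bounded}
If $\|\Phi\|$ is bounded on $\mathcal M(X,g',B',\eta)$, then this space is compact.
\end{lemma}

\begin{proof}
Since $D'\Phi=0$ and $\langle\mu\Phi,\Phi\rangle=|\mu|^2\geq0$, Equation \eqref{weitzenbock} gives
$$\tfrac12d^*d|\Phi|^2\leq\re\langle\nabla'^*\nabla'\Phi,\Phi\rangle\leq C|\Phi|^2.$$
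On a closed Riemannian manifold, a smooth function $f\geq0$ with $d^*df\leq cf$ satisfies $\sup f\leq C\int f$, where $C$ depends only on $c$ and the metric. This is the local maximum principle \cite[Theorem 9.20]{GT}, applied in finitely many charts. Hence $\Phi$ is uniformly bounded in $C^0$.

Fix a connection $A_0$ on $\det W^+$, with twisted Dirac operator $D'_0$. The torus $H^1(X;\mathbb R)/H^1(X;\mathbb Z)$ is compact. So by Hodge theory, every solution is gauge equivalent to one for which $a:=A-A_0$ is coclosed and has harmonic part in a fixed closed ball. Let $\mathcal S$ be the set of solutions in this gauge. They satisfy
$$d^*a=0,\qquad\rho'(d^+a)=\mu(\Phi)-\rho'(F_{A_0}+i\eta),\qquad D'_0\Phi=-\tfrac12\rho'(a)\Phi.$$
The map $\rho'$ is injective on self-dual forms. The operators $d^*\oplus d^+$ and $D'_0$ are elliptic, and the kernel of the former consists of the harmonic 1-forms.

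Fix $p>4$. By the $L^p$ elliptic estimates, the first two equations bound $a$ in $L^p_1$, and the third then bounds $\Phi$ in $L^p_1$. For $k\geq1$, multiplication is continuous on $L^p_k$, so the same equations turn an $L^p_k$ bound on $(a,\Phi)$ into an $L^p_{k+1}$ bound. Therefore $\mathcal S$ is bounded in every $C^k$. It is also closed, so it is compact in the $C^\infty$ topology by the Arzel\`a-Ascoli theorem. The moduli space is a continuous image of $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We may take $\delta_0\leq\frac12$. Part (1) then supplies the hypothesis of Lemma \ref{bounded}.
\end{proof}

\begin{remark}
The proof says nothing about the limit of the connections in a divergent sequence, so it does not recover the convergence results of \cite[Section 5]{Thakar}. For the same reason, it needs no formula for the limiting curvature. The formula used in \cite[Section 4]{Thakar} omits a term quadratic in $\nabla\Phi$, which appears in \cite[Theorem 1.1]{Taubes16} and is shown to vanish in \cite[Proposition 1.2]{Taubes16} when $N=2$. The argument above is the same for all $N$.
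\end{remark}

\end{document}
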